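\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Ga}{\Gamma}
\newcommand{\n}{\mathfrak n}
\newcommand{\res}{\operatorname{res}}
\newcommand{\mean}{\operatorname{mean}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{\bf Cohomology of $GL_4(\Z)$ by Restriction\\ to the Stabilizer of a Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of Horozov's theorem on the cohomology of $GL_4(\Z)$ with coefficients in $S^{n-4}V_4\otimes\det$, which is connected with multiple zeta values of depth 4. We show that restriction to the stabilizer of a line carries the problem from $GL_4(\Z)$ to $GL_3(\Z)$, and from there to $GL_2(\Z)$. The main tools are the Borel--Serre compactification, Kostant's formula, and the vanishing of $L^2$-cohomology for coefficients that are not self-dual. We need no Euler characteristics, no Eisenstein cohomology beyond $GL_2$, and no analysis of ghost classes.
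\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main result and applications}

Our goal is a short computation of the groups
$$H^i(GL_4(\Z),S^{n-4}V_4\otimes\det).$$
Here $V_m$ denotes the standard representation of $GL_m$, and $S^j$ denotes the $j$-th symmetric power.

The interest in these groups comes from Goncharov's work on motivic multiple zeta values of weight $n$. In depths $m=2$ and $m=3$ he studied them by means of the cohomology of $GL_m(\Z)$ with coefficients in $S^{n-m}V_m$ \cite{G1,G2}. Depth 4 led him to ask for the groups above, and Horozov \cite{H1} found the answer.

\begin{theorem}[Horozov]\label{main}
Let $n\ge4$. If $n$ is odd, all the groups $H^i(GL_4(\Z),S^{n-4}V_4\otimes\det)$ vanish. If $n$ is even, then
$$H^i(GL_4(\Z),S^{n-4}V_4\otimes\det)\cong
\begin{cases}
\Q\oplus H^1_{cusp}(GL_2(\Z),S^{n-2}V_2\otimes\det)& i=3,\\
0& i\ne3.
\end{cases}$$
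For $n=12r+k$, the dimension of $H^3$ is $r+1$ if $k=0,4,6,8,10$, and it is $r$ if $k=2$.
\end{theorem}

The proof in \cite{H1} first determines the cohomology of $GL_3(\Z)$ for several coefficient systems, using Harder's results on Eisenstein cohomology and a trace formula for Euler characteristics. (See \cite{BHHM} for general coefficients.) It then assembles the boundary cohomology of $GL_4(\Z)$ from seven parabolic subgroups by a spectral sequence. Finally it uses the trace formula again to decide how much of the boundary cohomology, which contains a ghost class, comes from the group. The recent paper \cite{H2} computes the boundary cohomology for all highest weights, and returns to symmetric powers with the help of dualities and Euler characteristics. Bajpai and Deng \cite{BD} compute the Euler characteristics for all highest weights, and apply Theorem~\ref{main} to the untwisted symmetric powers.

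We work instead with cohomology \emph{relative to the stabilizer of a line}. In the degrees that matter, every relative class has a square integrable representative, and a classical vanishing theorem then applies. For even $n\ge6$ we find that restriction induces isomorphisms
\begin{equation}\label{chain}
\begin{split}
H^3(GL_4(\Z),S^{n-4}V_4\otimes\det)&\cong H^2(GL_3(\Z),S^{n-3}V_3\otimes\det)\\
&\cong H^1(GL_2(\Z),S^{n-2}V_2\otimes\det).
\end{split}
\end{equation}
Both come from one criterion, Proposition~\ref{key}. The case $n=4$ is read off from Voronoi's cells.

The test for square integrability that we use is familiar from the work of Harder \cite{Ha} and Zucker \cite{Z}. The idea of controlling ordinary cohomology by $L^2$-cohomology underlies the general theories of Franke \cite{F} and Saper \cite{Sa}. We do not need those theories, because our representatives vanish near all corners of the boundary.

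\subsection{Computational methods and notation}

Put $\Ga_m=GL_m(\Z)$, and let $L[a_1,\dots,a_m]$ be the irreducible representation of $GL_m$ of highest weight $a_1\ge\dots\ge a_m$. Thus
$$S^{n-m}V_m\otimes\det=L[n-m+1,1,\dots,1].$$
We call $L[a_1,\dots,a_m]$ \emph{self-dual} if its restriction to $SL_m$ is self-dual, that is, if $a_j+a_{m+1-j}$ does not depend on $j$. The maps in \eqref{chain} will be defined over $\Q$, so we may and do use real coefficients.

Let $X_m=GL_m(\R)/O(m)\R_{>0}$, with base point $o$ and an invariant metric, and let $Y_m=\Ga_m\backslash X_m$. The group $\Ga_m$ acts on the orientation of $X_m$ by $\det^{m-1}$. A form on $Y_m$ with values in a representation $E$ means a smooth $\Ga_m$-equivariant $E$-valued form on $X_m$. These forms compute $H^*(Y_m,E)=H^*(\Ga_m,E)$. Facts about manifolds apply to $Y_m$ by passing to a torsion-free normal subgroup of finite index and averaging.

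Fix an inner product on $E$ for which the adjoint of every matrix is its transpose. At the point $go$, where $|\det g|=1$, give $v\in E$ the norm $|g^{-1}v|$. Our analytic input is the following standard theorem; see \cite[Theorem 16.1]{Sa}.

\begin{theorem}\label{L2}
Let $E$ be irreducible and not self-dual. Then every closed square integrable $E$-valued form on $Y_m$ is the differential of a smooth square integrable form.
\end{theorem}

This theorem involves no arithmetic and no information about the boundary. It follows from the completeness of the metric and a pointwise Bochner estimate, which goes back to Matsushima--Murakami and Raghunathan. Its consequence for cusp forms is also used in \cite{H1}.

Next we recall the Borel--Serre compactification $\overline Y_m$ \cite{BS}. For $0<k<m$ let
$$P_k=N_k\rtimes(GL_k\times GL_{m-k})$$
be the stabilizer of the span of the first $k$ basis vectors, and let $\n_k$ be the Lie algebra of its unipotent radical $N_k$. We write $H^*(P,E)$ for $H^*(P(\Z),E)$. Since $\Ga_m$ is transitive on the rational flags of each type, the boundary $\partial$ of $\overline Y_m$ is a union of closed faces $F_1,\dots,F_{m-1}$. The spaces $\overline Y_m$, $F_k$ and $F_j\cap F_k$ compute the cohomology of $\Ga_m$, $P_k$ and $P_j\cap P_k$, compatibly with restriction. The open face
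$$F_k^\circ=\partial\setminus\bigcup_{j\ne k}F_j
=P_k(\Z)\backslash\bigl(N_k(\R)\times X_k\times X_{m-k}\bigr)$$
has the same cohomology as $F_k$. As an orbifold, it is a bundle of compact tori over $Y_k\times Y_{m-k}$. We also recall from \cite{BS} that $H^i(\Ga_m,E)=0$ for $i>m(m-1)/2$.

Let $E=L[a_1,\dots,a_m]$ and $\rho=[m-1,\dots,1,0]$. A \emph{splitting} $(A|B)$ for $P_k$ divides the $m$ distinct entries of $[a_1,\dots,a_m]+\rho$ into decreasing sequences $A$ and $B$ of lengths $k$ and $m-k$. Its \emph{weight}, \emph{length} and \emph{exponent} are
\begin{gather*}
[\mu|\nu]=(A|B)-\rho,\qquad q=\#\{(x,y)\in A\times B: x<y\},\\
\delta=\mean(A)-\mean(B).
\end{gather*}

\begin{theorem}[Kostant \cite{K}]
As a representation of $GL_k\times GL_{m-k}$, the space $H^q(\n_k,E)$ is the direct sum of $L[\mu]\otimes L[\nu]$ over the splittings of length $q$.
\end{theorem}

Lift each summand to a subrepresentation of the cocycles in $\Lambda^q\n_k^*\otimes E$, and view these cocycles as closed $N_k(\R)$-equivariant forms on $N_k(\R)$. By the wedge product, a $p$-form on $Y_k\times Y_{m-k}$ with values in $L[\mu]\otimes L[\nu]$ then gives an $E$-valued $(p+q)$-form on $F_k^\circ$. We call such a form \emph{pure of exponent} $\delta$. This construction commutes with $d$. The cohomology of a torus fibre is $H^*(\n_k,E)$ by van Est's theorem \cite{vE}, so we obtain the usual decompositions
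\begin{equation}\label{dec}
\begin{split}
H^i(P_k,E)=H^i(F_k^\circ,E)&=\bigoplus_{(A|B)}H^{i-q}(Y_k\times Y_{m-k},L[\mu]\otimes L[\nu]),\\
H^i_c(F_k^\circ,E)&=\bigoplus_{(A|B)}H_c^{i-q}(Y_k\times Y_{m-k},L[\mu]\otimes L[\nu]).
\end{split}
\end{equation}
Here $H_c$ is cohomology with compact supports. The summands are evaluated by the K\"unneth formula. The first decomposition also holds, compatibly with restriction, when $\Ga_k\times\Ga_{m-k}$ is replaced by a subgroup $\Lambda$, and $P_k(\Z)$ by $N_k(\Z)\rtimes\Lambda$.

\section{A restriction criterion for $GL_m(\Z)$}

In this section we show that the signs of the exponents control the restriction map
$$\res^i:H^i(\Ga_m,E)\longrightarrow H^i(P_1,E).$$

\begin{proposition}\label{key}
Let $m\ge3$, and let $E$ be irreducible and not self-dual. Assume that extension by zero is an isomorphism
\begin{equation}\label{star}
H^*_c(F_2^\circ,E)\cong H^*(\partial,F_1;E).
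\end{equation}
Let $i$ be a degree in which all non-zero summands of $H^i_c(F_2^\circ,E)$ have exponent $>0$.

{\rm(a)} The map $\res^i$ is injective.

{\rm(b)} If moreover all non-zero summands of $H^{i-1}(P_1,E)$ have exponent $\le0$, then $\res^{i-1}$ is surjective.
\end{proposition}

We first compute the size of a pure form. Put $a_t=\diag(e^{t/k}I_k,\,e^{-t/(m-k)}I_{m-k})$. The coordinates
$$(u,g,t)\longmapsto uga_to,\qquad u\in N_k(\R),\quad g\in SL_k(\R)\times SL_{m-k}(\R),$$
identify $F_k^\circ\times\R$ with $P_k(\Z)\backslash X_m$. The $t$-lines have constant speed and are orthogonal to the slices $F_k^\circ\times\{t\}$. The face $F_k^\circ$ is attached at $t=+\infty$: for every compact $C\subset F_k^\circ$, the collar $C\times[T,\infty]$ embeds in $\overline Y_m$ when $T$ is large. We regard forms on $F_k^\circ$ as forms on $F_k^\circ\times\R$ by pullback. Given $C$, let $\|\cdot\|_t$ be the $L^2$-norm on $C\times\{t\}$.

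\begin{lemma}\label{norm}
If $\alpha$ is pure of exponent $\delta$, then $\|\alpha\|_t=e^{-\delta t}\|\alpha\|_0$ for all $t\in\R$.
\end{lemma}

\begin{proof}
The element $a_t$ acts on $L[\mu]\otimes L[\nu]$ by $e^{st}$, where $s=\mean(\mu)-\mean(\nu)=\delta-m/2$. So the lift of $\alpha$ to $X_m$ is fixed by $N_k(\R)$, and $a_t$ multiplies it by $e^{st}$. Both actions are isometric. Hence the pointwise norm of $\alpha$ at $(u,g,t)$ is $e^{-st}$ times its norm at $(u,g,0)$. The volume form of the slice is multiplied by $e^{-mt}$, because $a_t$ has determinant $e^{mt}$ on $\n_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
The cohomology of a closed subset $Z\subset\partial$ is computed by germs of forms defined on the part of $Y_m$ near $Z$. Accordingly, $H^*(\overline Y_m,F_1;E)$ is computed by the forms on $Y_m$ that vanish near $F_1$. We use the exact sequence
$$H^{i-1}(\Ga_m,E)\to H^{i-1}(P_1,E)\to H^i(\overline Y_m,F_1;E)\to H^i(\Ga_m,E)\to H^i(P_1,E).$$

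(a) Let $x\in H^i(\overline Y_m,F_1;E)$ be represented by $\omega$. By hypothesis, the image of $x$ in $H^i(\partial,F_1;E)$ is represented by a sum $\alpha$ of closed, compactly supported, pure forms on $F_2^\circ$ with positive exponents. Extend $\alpha$ along the collar over its support, and by zero near the rest of $\partial$. Near $\partial$ we then have $\omega=\alpha+d\xi$, where $\xi$ vanishes near $F_1$. Extend the germ of $\xi$ to $Y_m$ with a cutoff function, and replace $\omega$ by $\omega-d\xi$. Now $\omega=\alpha$ outside a compact subset of $Y_m$, so $\omega$ is square integrable by Lemma~\ref{norm}. By Theorem~\ref{L2},
$$\omega=d\eta\quad\text{with $\eta$ square integrable.}$$
Thus every $x$ maps to zero in $H^i(\Ga_m,E)$, and $\res^i$ is injective.

(b) The form $\eta$ is closed near $F_1$, and $x$ is the coboundary of its class $y\in H^{i-1}(P_1,E)$. It suffices to show that $y=0$, for then $H^i(\overline Y_m,F_1;E)=0$.

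Suppose that $y\ne0$. By Poincar\'e duality on $F_1^\circ$ and \eqref{dec}, there is a closed pure form $\beta$, with values in $E^*\otimes\det^{m-1}$ and with compact support $C$, such that $\langle y,\beta\rangle\ne0$. Let $\varepsilon$ be its exponent. By hypothesis, $y$ is represented by a sum of closed pure forms of exponents $\le0$. One of them, say $\gamma$ of exponent $\delta$, pairs non-trivially with $\beta$. The Cauchy--Schwarz inequality gives
$$0<\Bigl|\int_C\gamma\wedge\beta\Bigr|\le\|\gamma\|_t\|\beta\|_t
=e^{-(\delta+\varepsilon)t}\|\gamma\|_0\|\beta\|_0\qquad\text{for all }t\in\R.$$
Hence $\varepsilon=-\delta\ge0$. For all large $t$ it follows that
$$0<|\langle y,\beta\rangle|=\Bigl|\int_{C\times\{t\}}\eta\wedge\beta\Bigr|
\le\|\eta\|_t\|\beta\|_t\le\|\eta\|_t\|\beta\|_0.$$
This is impossible, because $\int_T^\infty\|\eta\|_t^2\,dt$ is finite.
\end{proof}

\section{Cohomology of $GL_2(\Z)$}

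This section collects the classical facts that we use to evaluate \eqref{dec}.

Call a weight $\mu$ of $GL_m$ \emph{odd} if the sum of its entries is odd. Then $-I$ acts on $L[\mu]$ by $-1$, so $H^*(Y_m,L[\mu])=H_c^*(Y_m,L[\mu])=0$. For $m=1$ and even $a$, both groups with coefficients in $L[a]$ are $\R$, in degree $0$.

The group $\Ga_2$ has no cohomology above degree $1$. For $a>b$ it has no invariants in $L[a,b]$, so only $H^1$ can occur. Also $H^0_c(Y_2,E)=0$ for every $E$, since $Y_2$ is not compact. The group $SL_2(\Z)$ has the real cohomology of a point. Together with Poincar\'e duality this gives
\begin{equation}\label{gl2}
\begin{array}{l|cc}
&H^*(Y_2,L[a,a])&H^*_c(Y_2,L[a,a])\\ \hline
a\text{ even}&\R\text{ in degree }0&0\\
a\text{ odd}&0&\R\text{ in degree }2.
\end{array}
\end{equation}

Let $n\ge4$ be even. By the Eichler--Shimura theorem \cite[Chapter 6]{Hi}, the space $H^1(SL_2(\Z),L[n-1,1])$ maps onto the line $H^1(\n_1,L[n-1,1])$. The complexified kernel is the sum of the spaces of holomorphic and antiholomorphic cusp forms of weight $n$. The matrix $\diag(-1,1)$ interchanges these two spaces. It acts trivially on the line, whose weight is $[0|n]$. Taking invariants, we find over $\Q$ that
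\begin{equation}\label{ES}
H^1(\Ga_2,L[n-1,1])\cong\Q\oplus H^1_{cusp}(\Ga_2,L[n-1,1]).
\end{equation}
Its dimension is that of the space of modular forms of weight $n$ for $SL_2(\Z)$. For $n=12r+k$ this is $r+1$ if $k=0,4,6,8,10$, and $r$ if $k=2$.

\section{Cohomology with one-dimensional coefficients}

We need two self-dual coefficient systems, to which Theorem~\ref{L2} does not apply. The results go back to Soul\'e \cite{So} and to Lee and Szczarba \cite{LS}. We include a proof by odd symmetries of graphs, in the manner of \cite{BBC}.

\begin{lemma}\label{triv}
The space $H^*(\Ga_3,\R)$ is $\R$ in degree $0$. The space $H^*(\Ga_4,\det)$ is $\R$ in degree $3$.
\end{lemma}

\begin{proof}
View $X_m$ as the space of positive definite quadratic forms up to scaling. We use Voronoi's decomposition of $X_m$ into open cells with finite stabilizers \cite{V}; see \cite{HT} for the list in rank 4. A connected simple graph on $m+1$ vertices gives a simplex of this decomposition. Its vertices are the forms $(x_v-x_w)^2$ on $\Z^{m+1}/\Z(1,\dots,1)$, one for each edge $vw$. For $m=3$ these simplices represent all orbits of cells. For $m=4$ there are two more orbits. One is the top-dimensional cell of the root lattice $D_4$. The other is the simplex spanned by the squares of the nine edge coordinates on $H_1(K_{3,3},\Z)$.

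An orbit contributes to the cellular complex for $H_c^*(Y_m,\R)$ only if the stabilizer preserves the orientation of the cell. A reflection of $D_4$ reverses the orientation of $X_4$. Exchanging two vertices on the same side of $K_{3,3}$ transposes three pairs of edges. So the two extra orbits do not contribute.

If a graph has a vertex $v$ with exactly two neighbours $a,b$, then $x_v\mapsto x_a+x_b-x_v$ induces a transposition of the vertices of the simplex. If it has two leaves, so does the exchange of the two linear forms $x_v-x_w$ belonging to their edges. For $m=3$ the only graph left is $K_4$. For $m=4$ we are left with $K_4$ with a pendant edge, and with $K_5$ minus zero, one or two disjoint edges. Each of the last three graphs has two vertices joined to all the other three, and exchanging them transposes three pairs of edges.

Hence only $K_4$ remains, with a pendant edge if $m=4$. Its stabilizer permutes the four triangles, since they are the dependent triples of linear forms. It fixes the pendant edge, and the six edges of $K_4$ correspond to the pairs of triangles. The symmetric group on four letters acts on pairs by even permutations, so this cell does contribute. Therefore $H_c^*(Y_3,\R)$ is $\R$ in degree $5$, and $H_c^*(Y_4,\R)$ is $\R$ in degree $6$. Now apply Poincar\'e duality, with $\dim X_3=5$ and $\dim X_4=9$.
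\end{proof}

\section{Cohomology of $GL_3(\Z)$}

In this section we treat the four representations of $GL_3$ that will come from the maximal parabolic subgroups of $GL_4$.

\begin{proposition}\label{gl3}
Let $n\ge6$ be even.

{\rm(a)} For $L[0,0,0]$, $L[n-3,1,0]$ and $L[n-2,1,1]$, the map $\res^i$ is bijective for all $i$.

{\rm(b)} For $L[n-2,2,2]$, the map $\res^i$ is injective for $i\le3$.

{\rm(c)} The group $H^i(\Ga_3,L[n-2,1,1])$ is isomorphic to $H^1(\Ga_2,L[n-1,1])$ for $i=2$, and vanishes otherwise. The group $H^i(\Ga_3,L[n-2,2,2])$ vanishes for $i\le2$.
\end{proposition}

\begin{proof}
The splittings for $L[a,b,c]$ have the following weights. The signs of the exponents are given for the case $a-b>b-c$.
$$\begin{array}{c|lc|lc}
q&\text{weight for }P_1&\delta&\text{weight for }P_2&\delta\\ \hline
0&[a\,|\,b,c]&+&[a,b\,|\,c]&+\\
1&[b-1\,|\,a+1,c]&-&[a,c-1\,|\,b+1]&+\\
2&[c-2\,|\,a+1,b+1]&-&[b-1,c-1\,|\,a+2]&-
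\end{array}$$
For $L[0,0,0]$ the weights for $P_1$ are $[0|0,0]$, $[-1|1,0]$ and $[-2|1,1]$. Only the first contributes, so $H^*(P_1,\R)$ is $\R$ in degree $0$. This case of (a) follows from Lemma~\ref{triv}.

The other three representations satisfy $a-b>b-c$, so they are not self-dual. Condition \eqref{star} holds because $\partial\setminus F_1=F_2^\circ$. Only two entries of the table have the wrong sign for Proposition~\ref{key}. Their contributions to $H^*(P_1,E)$ and to $H_c^*(F_2^\circ,E)$ have the factors
$$H^*(Y_2,L[b,c])\qquad\text{and}\qquad H^*_c(Y_2,L[b-1,c-1]),$$
respectively. For $(b,c)=(1,0)$ both factors vanish because the weights are odd. For $(b,c)=(1,1)$ both vanish by \eqref{gl2}. This proves (a). For $(b,c)=(2,2)$ the second factor lies in degree $2$, so it contributes only to $H^4_c(F_2^\circ,E)$. This proves (b).

For (c) we read off $H^*(P_1,E)$. For $L[n-2,1,1]$ only $[0|n-1,1]$ contributes, and it does so in degree $2$. For $L[n-2,2,2]$ the contributions are $[n-2|2,2]$ in degree $0$ and $[0|n-1,3]$ in degree $3$. By (b), $H^1$ and $H^2$ of $\Ga_3$ vanish. So does $H^0$, since $SL_3(\Z)$ is Zariski dense in $SL_3$ and $n>4$.
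\end{proof}

\section{Cohomology of $GL_4(\Z)$}

We now prove Theorem~\ref{main}. Let $E=L[n-3,1,1,1]$. If $n$ is odd, this weight is odd and the cohomology vanishes. The case $n=4$ is Lemma~\ref{triv}, since there are no cusp forms of weight $4$. From now on $n\ge6$ is even. In particular $E$ is not self-dual.

\subsection{The maximal parabolic subgroups}

We have to split the sequence $(n,3,2,1)$. After omitting the splittings in which $\mu$ and $\nu$ are odd, we are left with the following.
$$\begin{array}{c|l|l|c|c}
&(A|B)&[\mu|\nu]&q&\delta\\ \hline
P_1&(3\,|\,n,2,1)&[0\,|\,n-2,1,1]&1&(6-n)/3\\
&(1\,|\,n,3,2)&[-2\,|\,n-2,2,2]&3&-(n+2)/3\\ \hline
P_2&(n,3\,|\,2,1)&[n-3,1\,|\,1,1]&0&n/2\\
&(n,1\,|\,3,2)&[n-3,-1\,|\,2,2]&2&(n-4)/2\\
&(3,2\,|\,n,1)&[0,0\,|\,n-1,1]&2&(4-n)/2\\
&(2,1\,|\,n,3)&[-1,-1\,|\,n-1,3]&4&-n/2\\ \hline
P_3&(n,3,1\,|\,2)&[n-3,1,0\,|\,2]&1&(n-2)/3\\
&(3,2,1\,|\,n)&[0,0,0\,|\,n]&3&2-n
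\end{array}$$

The subgroup $P_1\cap P_3$ is obtained from $P_3$ by replacing the factor $GL_3$ with its stabilizer of a line. By the last two rows and Proposition~\ref{gl3}(a), the restriction $H^*(P_3,E)\to H^*(P_1\cap P_3,E)$ is bijective. Hence
$$H^*(F_1\cup F_3,F_1;E)=H^*(F_3,F_1\cap F_3;E)=0.$$
The exact sequence of a triple now gives
$$H_c^*(F_2^\circ,E)=H^*(\partial,F_1\cup F_3;E)\cong H^*(\partial,F_1;E),$$
which is condition \eqref{star}.

\subsection{Computation of $H^i$ for $i\le5$}

Two rows for $P_2$ have negative exponent. By \eqref{gl2}, the weight $[0,0|n-1,1]$ contributes nothing to $H_c^*(F_2^\circ,E)$, and $[-1,-1|n-1,3]$ contributes only in degrees at least $4+2+1=7$. Both rows for $P_1$ have exponent $\le0$. By Proposition~\ref{key}, the map $\res^i$ is injective for $i\le6$ and bijective for $i\le5$. So for $i\le5$ we have
$$H^i(\Ga_4,E)\cong H^{i-1}(\Ga_3,L[n-2,1,1])\oplus H^{i-3}(\Ga_3,L[n-2,2,2]).$$
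By Proposition~\ref{gl3}(c), this is $H^1(\Ga_2,L[n-1,1])$ for $i=3$, and zero otherwise. In particular we obtain \eqref{chain}.

\subsection{Computation of $H^i$ for $i\ge6$}

There is no cohomology above degree $6$. In degree $6$ consider the restrictions
$$H^6(\Ga_4,E)\longrightarrow H^6(P_1,E)\longrightarrow H^6(P_1\cap P_2,E).$$
We have just seen that the first is injective. The middle group is $H^3(\Ga_3,L[n-2,2,2])$, and $P_1\cap P_2$ is obtained from $P_1$ by replacing $GL_3$ with its stabilizer of a line. So the second map is injective by Proposition~\ref{gl3}(b).

On the other hand, the composite factors through $H^6(P_2,E)$. Since $\Ga_2\times\Ga_2$ has no cohomology above degree $2$, only the row with $q=4$ could contribute to this group. That row has the factor $H^*(Y_2,L[-1,-1])$, which is zero by \eqref{gl2}. Therefore $H^6(\Ga_4,E)=0$.

We conclude that $H^*(\Ga_4,E)$ is concentrated in degree $3$, where it is isomorphic to $H^1(\Ga_2,L[n-1,1])$. Together with \eqref{ES} and the dimension formula that follows it, this proves Theorem~\ref{main}. \qed

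\end{document}
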